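# Instability of complete Kähler–Einstein metrics under the Calabi flow

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

For a convex function $u$ on a domain in $\mathbf R^n$, with inverse Hessian $(u^{ij})$, put $S(u)=-\sum\partial_i\partial_ju^{ij}$. Abreu's equation is $S(u)=A$. This paper concerns its parabolic version

$$\partial_tu=A-S(u),\tag{1}$$

which is the torus-invariant case of the Calabi flow.

Donaldson [D2] proved interior estimates for the elliptic equation in two dimensions, as part of an existence programme for metrics of constant scalar curvature. General estimates were later obtained by Chen and Cheng [CC]. On a compact manifold the flow decreases Mabuchi distance [CaC], and a metric of constant scalar curvature is dynamically stable [CH]. The flow exists for all time on compact surfaces [L], but it can become singular on $\mathbf{CP}^{10}$ [O].

In Donaldson's picture [D1], an unstable manifold should break into complete pieces, corresponding to polytopes whose boundary measure vanishes on some faces. The model at a vertex is $u=-2\sum\log x^i$, which solves $S(u)=-n$ on the orthant. One might expect such complete metrics to be stable as well. For the Ricci flow, Bamler [B] proved a result of this kind on hyperbolic manifolds with cusps. We show that for the Calabi flow the expectation is false, already on complex surfaces.

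Let $(M,\omega_M)$ be a complete Kähler manifold of dimension $n$ with $\mathrm{Ric}=-\omega_M$. We write $\omega_\phi=\omega_M+i\partial\bar\partial\phi$ and take the scalar curvature to be the trace of the Ricci form. The flow is then

$$\partial_t\phi=S(\omega_\phi)+n.\tag{2}$$

The $C^m$ norms are supremum norms of covariant derivatives for $\omega_M$. A smooth solution is *$\Lambda$-controlled* if, at all times,

$$\omega_\phi\ge\Lambda^{-1}\omega_M,\qquad \|\omega_\phi\|_{C^7}\le\Lambda .$$

It is *controlled* if this holds for some $\Lambda$. Let $\mathcal H$ be the set of smooth $\phi$ with $\omega_\phi>0$ which tend to zero at infinity together with all their derivatives. This is an open subset of a Fréchet space.

Throughout, $D$ is a bounded homogeneous domain **other than the disc and the bidisc**. In (2.3) we define what it means for $D$ to be a *model at infinity* for $M$, and check that such a model exists in the following cases.

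**Case 1.** $M$ is a non-compact finite volume quotient of the ball, and $n\ge2$.

**Case 2.** $M=X\setminus Y$, where $X$ is a projective manifold of dimension $n\geq 3$, $Y$ is a simple normal crossing divisor with $K_X+Y$ ample, and $n$ components of $Y$ pass through some point. An example is the complement of $n+2$ general hyperplanes in $\mathbf{CP}^n$.

**Theorem 1.** *There is $c>0$, depending only on $D$, with the following property. If $D$ is a model at infinity for $M$, then for $\phi_0$ in a residual subset of $\mathcal H$, every controlled solution of (2) on $[0,\infty)$ with initial value $\phi_0$ satisfies*

$$\limsup_{t\to\infty}\Big(\sup_MS-\inf_MS\Big)\ge c .$$

So for a generic decaying perturbation, however small, either control of the geometry is lost or the scalar curvature is far from constant at arbitrarily late times. In Cases 1 and 2 the volume and the Calabi energy are finite.

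On compact manifolds we find that the stability theorem of Chen and He has no version depending only on local geometry.

**Theorem 2.** *There is $c'>0$, depending only on $D$, with the following property. Let $M_0$ be a compact manifold covered by $D$. For any $m$ and $\epsilon_0>0$ there are a finite cover $M$ of $M_0$ and a potential with $\|\phi_0\|_{C^m}<\epsilon_0$ whose Calabi flow reaches $\|\omega_\phi-\omega_M\|_{C^7}\ge c'$ at a time when it is still smooth.*

The same mechanism produces eternal solutions.

**Theorem 3.** *There are complete Kähler metrics on $D$, arbitrarily close to the Bergman metric in every $C^m$ norm, which are not extremal and which evolve under the Calabi flow by a one-parameter group of automorphisms.*

Hence there is no Liouville theorem for eternal solutions of bounded geometry in any dimension $n\ge2$.

These results fall short of the main open problem about the flow, which is whether it can become singular on a compact manifold of dimension between $3$ and $9$. They also do not exclude convergence on compact subsets of $M$ in Theorem 1.

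The proofs rest on one observation. For potentials depending on a single horospherical variable, (2) becomes an equation of the type studied by Kuramoto and Tsuzuki [KT] and Sivashinsky [S], in which long waves grow. This is consistent with the convexity of the Mabuchi functional, because the waves grow while moving into regions of exponentially smaller volume. The underlying linear phenomenon, that the $L^p$ spectrum of a hyperbolic Laplacian depends on $p$, is well known [DST]. The reduction to one variable is a form of Calabi's ansatz.

Section 2 derives the reduced equation. Section 3 constructs growing solutions and travelling waves, and proves Theorem 3. Section 4 gives an interior estimate which lets us transplant these solutions, and Section 5 completes the proofs.

## 2 Preliminaries

### 2.1 The Bergman potential

By [VGP] we may realise $D$ as a Siegel domain

$$D=\{(w,z)\in\mathbf C^l\times\mathbf C^{n-l}:\ \mathrm{Im}\,w-H(z,z)\in V\}$$

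on which the affine automorphisms act transitively. Here $V\subset\mathbf R^l$ is an open convex cone containing no line, and $H$ is a $V$-positive Hermitian form. Let $K$ be the Bergman kernel on the diagonal, and put

$$s=\log K,\qquad\omega=i\partial\bar\partial s .$$

An affine automorphism has constant Jacobian, so it changes $s$ by a constant. Thus all the norms $|\nabla^js|$, $j\ge1$, are constant. The invariant volume forms $\omega^n$ and $K\,d\mathrm{Vol}_{\rm Euc}$ are proportional, so $\mathrm{Ric}=-\omega$.

**Lemma 1.** *We have $|\partial s|^2=\nu$, where $\nu=n+l$. Moreover $n^2>\nu$.*

The constancy of $|\partial s|$ was noted by Kai and Ohsawa [KO]; we need its value.

*Proof.* Invariance under the Heisenberg translations gives $s=\psi(y)$, with $y=\mathrm{Im}\,w-H(z,z)$. The dilations $\delta_r(w,z)=(e^rw,e^{r/2}z)$ satisfy

$$s\circ\delta_r=s-\nu r.\tag{3}$$

Hence $y^a\psi_a=-\nu$ and $y^a\psi_{ab}=-\psi_b$. At a point with $z=0$ this gives $|\partial s|^2=\psi^{ab}\psi_a\psi_b=\nu$.

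Since $l\le n$, the inequality $n^2>n+l$ fails only if $n=1$ or $n=l=2$. These are the disc and the bidisc. ∎

We will need cut-off functions. Convolution with a smooth kernel which depends only on distance, has integral $1$ and is supported in radius less than $1/2$ and less than the injectivity radius, commutes with isometries of $D$. By homogeneity it takes a function with values in $[0,1]$ to one with uniformly bounded derivatives of every order. It takes a distance function to one with bounded derivatives of every positive order. We call this operation *smoothing*.

### 2.2 Miscellaneous formulae

For a function $f(s)$ we have

$$i\partial\bar\partial f=f'\omega+f''\,i\partial s\wedge\bar\partial s .$$

The eigenvalues of this form are $f'$, with multiplicity $n-1$, and $f'+\nu f''$. The splitting of the tangent space that gives them does not depend on $f$. Put

$$\alpha=1+f',\qquad\beta=1+f'+\nu f'',\qquad F=(n-1)\log\alpha+\log\beta .$$

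The Ricci form of $\omega+i\partial\bar\partial f$ is $-\omega-i\partial\bar\partial F$. So (2) becomes

$$\partial_tf=E(f),\qquad E(f)=n-(n-1)\frac{1+F'}{\alpha}-\frac{1+F'+\nu F''}{\beta}.\tag{4}$$

This is a quasilinear parabolic equation in one variable:

$$E(f)=-\nu^2\beta^{-2}f''''+b(f',f'',f'''),$$

with $b$ smooth and $b(0)=0$.

To first order $F=\Delta f$, where $\Delta=\nu\partial_s^2+n\partial_s$. Therefore

$$E(f)=Lf+N(f),\qquad L=-\Delta^2+\Delta,$$

where $N$ vanishes to second order at $0$. We have $Le^{iks}=\mu(k)e^{iks}$, with

$$\mu(k)=(n^2-\nu)k^2-\nu^2k^4+i\,(nk+2n\nu k^3).\tag{5}$$

By Lemma 1, the real part of $\mu(k)$ is positive for small $k\ne0$.

### 2.3 The condition at infinity

**Definition.** An *$(R,\eta)$-chart* in $M$ consists of

- a group $\Gamma$ of automorphisms of $D$, acting freely and properly and preserving $s$;
- a point $p\in D$;
- a holomorphic open embedding of $\Gamma\backslash\Gamma B(p,R+2)$ in $M$.

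Writing $\pi$ for the induced map on $B(p,R+2)$, we require that

$$v=\log(\pi^*\omega_M^n/\omega^n)$$

and its derivatives of order at most $\eta^{-1}$ be bounded by $\eta$.

We say that $D$ is a *model at infinity* for $M$ if, for all $R$ and $\eta$, there are $(R,\eta)$-charts with image outside any given compact set.

The two Einstein equations give $\pi^*\omega_M=\omega+i\partial\bar\partial v$.

In Case 1, take $D$ to be the Siegel realisation of the ball, with a cusp of $M$ at infinity. The stabiliser $\Gamma$ of the cusp preserves $s$, and the quotient of a sufficiently deep horoball by $\Gamma$ embeds isometrically in $M$. So we have charts with $v=0$.

In Case 2, choose co-ordinates at the given point in which $Y=\{z_1\cdots z_n=0\}$. Let $D$ be the product of $n$ upper half-planes, and put $z_j=e^{2\pi iw_j}$ and $\Gamma=\mathbf Z^n$. By [K], [TY], the Kähler–Einstein metric of $M$ lifts, for large $\mathrm{Im}\,w_j$, to a metric uniformly equivalent to $\omega$ with all derivatives bounded.

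Take balls centred at $(iq,\dots,iq)$, move their centres to a fixed point by dilations, and let $q\to\infty$. Every subsequential limit of the lifted metrics is a complete metric on $D$ whose Ricci form is minus its Kähler form. By Yau's Schwarz lemma [Y] it equals $\omega$. So $v\to0$ smoothly on balls of fixed radius, as required.

## 3 The equation in one variable

### 3.1 Growing solutions

The real part of $\mu$ attains its maximum

$$\gamma=\frac{(n^2-\nu)^2}{4\nu^2}>0$$

at a point $k_*>0$. We work with functions of period $2\pi/k_*$. The passage from linear to nonlinear growth follows the method of Guo and Strauss [GS].

**Proposition 1.** *There is $\delta>0$, depending only on $D$, with the following property. For $0<\epsilon<\delta$, the solution of (4) with initial value $\epsilon\cos k_*s$ exists and is smooth up to the time*

$$T_\epsilon=\gamma^{-1}\log(\delta/\epsilon).$$

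*On this interval $\alpha,\beta\ge1/2$ and $f$ is bounded in $C^5$ independently of $\epsilon$. At time $T_\epsilon$ the oscillation of the scalar curvature over a period is at least $\gamma\delta$.*

*Proof.* Write $\|\cdot\|_j$ for the Sobolev norm with Fourier weight $(1+k^2)^{j/2}$. The nonlinear term has the form

$$N(f)=a(f',f'')f''''+b_2(f',f'',f'''),$$

where $a(0)=0$ and $b_2$ vanishes to second order at $0$. The usual product and composition estimates give, for small $\|f\|_6$,

$$\|N(f)\|_4\le C\|f\|_6\|f\|_8,\qquad\sup|N(f)|\le C\|f\|_6^2.\tag{6}$$

By (5) there is $c_0>0$ such that, for all real $k$,

$$\mathrm{Re}\,\mu(k)\le\tfrac32\gamma-c_0(1+k^2)^2.\tag{7}$$

Put

$$h=\epsilon e^{\gamma t},\qquad f_1=\epsilon\,\mathrm{Re}\,e^{ik_*s+\mu(k_*)t},\qquad w=f-f_1 .$$

Then $\|f_1\|_8\le Ch$, $w(0)=0$ and $\partial_tw=Lw+N(f)$. As long as $\|w\|_6\le h\le\delta$, inequalities (6) and (7) give

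$$\frac12\frac d{dt}\|w\|_6^2\le\frac{3\gamma}2\|w\|_6^2-c_0\|w\|_8^2+Ch\,(\|w\|_8+h)\,\|w\|_8 .$$

If $\delta$ is small, the right hand side is at most $\frac32\gamma\|w\|_6^2+C'h^4$. Since $h^4$ grows at the rate $4\gamma>3\gamma$, integration gives

$$\|w\|_6\le C_1h^2 .$$

Take $C_1\delta\le1/2$. By continuity the estimate then persists until $h=\delta$, which is the time $T_\epsilon$. For small $\delta$ it gives $\alpha,\beta\geq1/2$ and the $C^5$ bound, so the standard theory of quasilinear parabolic equations on a circle continues the solution smoothly over this interval.

At time $T_\epsilon$,

$$S+n=E(f)=Lf_1+O(\delta^2)$$

uniformly. The oscillation of $Lf_1$ is $2|\mu(k_*)|\delta\ge2\gamma\delta$. Decreasing $\delta$ once more gives the last assertion. ∎

From now on we fix this $\delta$ and put $c=\gamma\delta/2$.

### 3.2 Travelling waves and the proof of Theorem 3

We look for solutions of (4) of the form

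$$f=g(ks+\sigma t)+\kappa t,$$

where $g(\theta)$ has period $2\pi$. If $E_k$ is the operator obtained from $E$ by replacing $\partial_s$ with $k\partial_\theta$, the equation is

$$\sigma g'+\kappa=E_k(g).\tag{8}$$

Put $k_0=\sqrt{n^2-\nu}/\nu$. Then $\mu(k_0)=i\sigma_0$ with $\sigma_0>0$. We apply the usual argument for Hopf bifurcation [CR].

Let $Z\subset H^6(S^1)$ be the orthogonal complement of $1,\cos\theta,\sin\theta$. For $\zeta\in Z$ define

$$\Psi(\zeta,k,\sigma,\lambda;\epsilon)=\epsilon^{-1}E_k\big(\epsilon(\cos\theta+\zeta)\big)-\sigma(\cos\theta+\zeta)'-\lambda\ \in H^2(S^1).$$

Since $E_k(0)=0$, this map extends smoothly to $\epsilon=0$. It vanishes at $(0,k_0,\sigma_0,0;0)$. Its derivative there in the first four variables has three blocks.

- On $Z$ it multiplies the $j$-th Fourier coefficient, $|j|\ge2$, by $\mu(jk_0)-ij\sigma_0$. The real part of this is $-(n^2-\nu)k_0^2\,j^2(j^2-1)$, which is non-zero and of order $j^4$.
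- The variable $\lambda$ accounts for the constants.
- A variation $(\dot k,\dot\sigma)$ gives $\mathrm{Re}\,[(\mu'(k_0)\dot k-i\dot\sigma)e^{i\theta}]$. These fill out the span of $\cos\theta$ and $\sin\theta$, because $\mathrm{Re}\,\mu'(k_0)=-2(n^2-\nu)k_0\ne0$.

So the derivative is an isomorphism. For small $\epsilon\neq0$ the implicit function theorem gives a non-constant solution $g=\epsilon(\cos\theta+\zeta)$ of (8), with $\kappa=\epsilon\lambda$ and $(k,\sigma)$ near $(k_0,\sigma_0)$. Solving (8) for $g''''$ shows that $g$ is smooth and that each of its derivatives is $O(\epsilon)$.

The metrics

$$\omega_t=\omega+i\partial\bar\partial\,g(ks+\sigma t)$$

are therefore complete, are $O(\epsilon)$-close to $\omega$ in every $C^m$ norm, and solve the Calabi flow. By (3), $\omega_t=\delta_r^*\omega_0$ with $r=-\sigma t/(k\nu)$.

The scalar curvature of $\omega_0$ is $\sigma g'(ks)+\kappa-n$, a non-constant periodic function of $s$. Its gradient is not identically zero but vanishes on a real hypersurface, so it is not holomorphic. Thus $\omega_0$ is not extremal, and Theorem 3 is proved. ∎

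When $D$ is a product of $n\ge3$ half-planes, these potentials depend only on $\mathrm{Im}\,w$. Their Legendre transforms are solutions of (1) on the orthant, with $A=-n$, of the form $U(e^{at}x)+bt$. Their Hessians are uniformly close to that of $-2\sum\log x^i$.

## 4 An interior estimate

The next result says that, given bounds on two solutions, distant data have little influence over a fixed time.

**Proposition 2.** *Given $B,T,r_0,\theta>0$ there are $R>r_0+3$ and $\eta>0$ with the following property. Let $\phi,\psi$ be smooth solutions of (2), relative to $\omega$, on $B(p,R)\times[0,T]$, where $p\in D$. Suppose that*

- *both have $C^5$ norm at most $B$ at each time;*
- *$\omega_\phi,\omega_\psi\ge B^{-1}\omega$;*
- *$|\phi-\psi|\le2\eta$ at $t=0$.*

*Then $|S(\omega_\phi)-S(\omega_\psi)|\le\theta$ on $B(p,r_0)\times[0,T]$.*

*Proof.* Constants $C$ will depend only on $D$ and $B$. For $0\le a\le1$ let $g_a$ be the metric with potential $a\phi+(1-a)\psi$. These metrics are uniformly equivalent to $\omega$, have two bounded derivatives, and so have bounded curvature. By the formula for the variation of scalar curvature, $\partial_t(\phi-\psi)=-\mathcal D(\phi-\psi)$, where

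$$\mathcal Dw=\int_0^1\Big(\Delta_a^2w+\langle\mathrm{Ric}_a,i\partial\bar\partial w\rangle_a\Big)\,da .$$

Choose by smoothing a cut-off function $\xi$, supported in $B(p,R)$ and equal to $1$ on $B(p,R-2)$. Put $w=\xi(\phi-\psi)$. Then

$$\partial_tw=-\mathcal Dw+e,$$

where $|e|\le C$ and $e$ vanishes on $B(p,R-2)$.

Let $r$ be the smoothing of the distance from $p$, and put $\rho=e^{-qr}$. Since volume grows at most exponentially, we can fix $q$, depending only on $D$, so that $\rho$ is integrable. Then $|\nabla\rho|+|\nabla^2\rho|\le C\rho$. All integrals below use the volume form of $\omega$, whose ratio to that of $g_a$ is bounded above and below and has two bounded derivatives.

Integrating by parts twice,

$$\int\rho\,w\,\mathcal Dw\ \ge\ \int_0^1\!\!\int\rho\,(\Delta_aw)^2\,da-C\int\rho\,(|w|+|\nabla w|)\,|\nabla^2w| .$$

Bochner's formula for $g_a$ gives

$$\int\rho|\nabla^2w|^2\le C\int\rho\big((\Delta_aw)^2+|\nabla w|^2\big).$$

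One integration by parts gives, for any $\tau>0$,

$$\int\rho|\nabla w|^2\le\tau\int\rho|\nabla^2w|^2+C_\tau\int\rho w^2 .$$

Together these show that $\int\rho\,w\,\mathcal Dw\ge-C\int\rho w^2$. Hence $I=\int\rho w^2$ satisfies

$$I'\le CI+C\int_{D\setminus B(p,R-2)}\rho,\qquad I(0)\le C\eta^2 .$$

So $\sup_{[0,T]}I$ is as small as we wish if $R$ is large and $\eta$ is small.

On $B(p,r_0+1)$ we have $w=\phi-\psi$, which is thus small in $L^2$ and bounded in $C^5$. By interpolation it is small in $C^4$ on $B(p,r_0)$, and the result follows. ∎

## 5 Instability

### 5.1 Transplanting the growing solution

**Proposition 3.** *Given $\Lambda,B_0,T_0,\epsilon_0>0$ and $m\geq 5$, there are $T\ge T_0$ and $R,\eta>0$ with the following property. For any $(R,\eta)$-chart in any $M$ there is a smooth function $\chi$, compactly supported in the image of the chart, such that:*

1. *$\|\chi\|_{C^m}<\epsilon_0$;*
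2. *if $\phi$ is a $\Lambda$-controlled solution of (2) on $[0,T]$, with $\|\phi(0)\|_{C^5}\le B_0$ and $|\phi(0)-\chi|\le\eta$ on the image of the chart, then $\sup S-\inf S\ge c$ at time $T$.*

*Proof.* We first describe $\chi$ for an arbitrary chart, and then choose the constants.

Let $\xi$ be the smoothing of the characteristic function of $\Gamma B(p,R+1)$. It is $\Gamma$-invariant, equals $1$ on $B(p,R)$, and has derivatives bounded independently of $R$ and $\Gamma$. The function $\epsilon\,\xi\cos k_*s$ descends to a function $\chi$ compactly supported in the image of the chart.

If $\eta$ is small in terms of $m$, then $\|\chi\|_{C^m}\le C_m\epsilon$, with $C_m$ independent of the chart. Fix $\epsilon<\delta$ so small that $C_m\epsilon<\epsilon_0$ and $T_\epsilon\ge T_0$. Put $T=T_\epsilon$, and let $f$ be the solution in Proposition 1.

Now let $\phi$ be as in item 2. We have

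$$\mathrm{Ric}(\omega_\phi)=-\omega_M-i\partial\bar\partial\log(\omega_\phi^n/\omega_M^n),$$

so the control on $\omega_\phi$ bounds $S$ in $C^5$. Integrating (2) in time gives

$$\|\phi(t)\|_{C^5}\le B_0+C(\Lambda)T .$$

The function $\tilde\phi=v+\phi\circ\pi$ solves (2) on $B(p,R)$, relative to $\omega$. Both $\tilde\phi$ and $f(s,t)$ satisfy the first two hypotheses of Proposition 2, with a constant $B$ which is independent of $R$ and of small $\eta$. At $t=0$ they differ by at most $2\eta$.

Since $|\nabla s|$ is a non-zero constant, there is $r_0$ such that $s$ runs through a full period $2\pi/k_*$ on every ball of radius $r_0$. Choose $R$ and $\eta$ by Proposition 2, with this $r_0$ and with $\theta=c/2$.

At time $T$ the scalar curvature of $f$ has oscillation at least $2c$ on $B(p,r_0)$. So that of $\tilde\phi$ has oscillation at least $c$. ∎

### 5.2 Proof of Theorem 1

For positive integers $\Lambda$ and $T_0$, let $\mathcal Z(\Lambda,T_0)$ be the set of $\phi_0\in\mathcal H$ admitting a $\Lambda$-controlled solution on $[0,\infty)$ with

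$$\sup S-\inf S<c\quad\text{for all }t\ge T_0 .$$

The initial values for which the conclusion of the theorem fails lie in the union of these countably many sets. Since $\mathcal H$ is a Baire space, it suffices to show that each is nowhere dense.

A non-empty open subset $\mathcal U$ of $\mathcal H$ contains a set

$$\{\phi:\|\phi-\phi_0\|_{C^m}<2\epsilon_0\},$$

with $m\ge5$ and $\epsilon_0\le1$. Apply Proposition 3 with $B_0=\|\phi_0\|_{C^5}+2$. Choose an $(R,\eta)$-chart so far out that $|\phi_0|<\eta/2$ on its image, and let $\chi$ be the resulting function.

The non-empty open set

$$\{\phi:\ \|\phi-\phi_0-\chi\|_{C^m}<\min(\epsilon_0,\eta/2)\}$$

lies in $\mathcal U$. By Proposition 3 it does not meet $\mathcal Z(\Lambda,T_0)$. ∎

### 5.3 Proof of Theorem 2

Choose $c'$ and $\Lambda$, depending only on $D$, so that $\|\omega_\phi-\omega_M\|_{C^7}\le c'$ implies both the bounds defining $\Lambda$-control and $\sup S-\inf S<c$. We may suppose that $m\ge5$ and that $\epsilon_0\le1$ is small enough for potentials of $C^m$ norm below $\epsilon_0$ to define metrics. Take $T,R,\eta$ from Proposition 3, with $B_0=T_0=1$.

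The fundamental group of $M_0$ is a finitely generated group of automorphisms of $D$. The automorphism group has trivial centre and acts faithfully on its Lie algebra, so the fundamental group is linear, and hence residually finite by Malcev's theorem. Therefore $B(p,R+2)$ embeds isometrically in some finite cover $M$ of $M_0$. This gives an $(R,\eta)$-chart with $\Gamma$ trivial and $v=0$.

Start the flow at $\phi_0=\chi$. Suppose that $\|\omega_\phi-\omega_M\|_{C^7}<c'$ throughout its interval of existence. Then the Ricci curvature is bounded, so the flow exists for all time by the extension theorem of [CH]. It is $\Lambda$-controlled, and the oscillation of $S$ at time $T$ is less than $c$. This contradicts Proposition 3. ∎
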